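\documentclass[a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newenvironment{Proof}{\removelastskip\par\medskip
\noindent{\em Proof.}
\rm}{\penalty-20\null\hfill$\square$\par\medbreak}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rb}{\overline\rho}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Frob}{\operatorname{Frob}}

\begin{document}
\title{A short proof of a modularity criterion for\\
rigid Calabi-Yau threefolds over $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the modularity theorem of Dieulefait and
Manoharmayum for rigid Calabi-Yau threefolds over $\Q$. One argument
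treats both of their criteria. It does not use Serre's conjecture,
and, following an idea of Dieulefait, it does not use the prime $7$.
\end{abstract}

\section{Introduction}

A rigid Calabi-Yau threefold over $\Q$ is a smooth projective threefold
$X/\Q$ with trivial canonical bundle and $h^{0,1}=h^{0,2}=h^{2,1}=0$.
Its third Betti number is $2$, so for each prime $\ell$ the dual of
$H^3_{\textrm{\'et}}(X_{\overline\Q},\Q_\ell)$ is a representation
$$\rho_{X,\ell}:G_\Q\longrightarrow GL_2(\Q_\ell).$$
At a prime $p\ne\ell$ of good reduction it is unramified, and
$t_3(p)=\tr\rho_{X,\ell}(\Frob_p)$ is an integer independent of $\ell$.
Poincar\'e duality gives $\det\rho_{X,\ell}=\epsilon^3$, where
$\epsilon$ is the $\ell$-adic cyclotomic character, to which we assign
Hodge-Tate weight $1$.

Suppose that $X$ has good reduction at $\ell$. Then $\rho_{X,\ell}$ is
crystalline at $\ell$ with Hodge-Tate weights $\{0,3\}$, by the
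comparison theorem, which holds for every $\ell$ \cite{Ts}. It is also
absolutely irreducible. Indeed, a one-dimensional constituent would be
an integral power of $\epsilon$ times a character of finite order,
whereas by Deligne the eigenvalues of $\Frob_p$ have absolute value
$p^{3/2}$.

We call $X$ \emph{modular} if $\rho_{X,\ell}\sim\rho_{f,\ell}$ for a
newform $f$ of weight $4$ on some $\Gamma_0(N)$. By comparison of
traces, it is enough to know this for one $\ell$. We shall prove:

\begin{theorem}\label{main}
A rigid Calabi-Yau threefold $X$ over $\Q$ is modular in each of the
following cases:
\begin{enumerate}
\item $X$ has good reduction at $3$;
\item $X$ has good reduction at $5$, and $5\nmid t_3(p)$ for some prime
$p\equiv\pm2\pmod 5$ of good reduction.
\end{enumerate}
\end{theorem}

This contains the main theorem of Dieulefait and Manoharmayum
\cite{DM}, whose first case also requires good reduction at $7$. Their
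proof uses the modularity of representations into $GL_2(\F_7)$
\cite{Ma} and of all elliptic curves over $\Q$ \cite{BCDT}. In the
non-ordinary case it examines the residual images at $5$ and $7$
separately, and then lowers the level and lifts over an auxiliary
totally real field (or, as they remark, appeals to \cite{DFG}).

All rigid Calabi-Yau threefolds over $\Q$ are now known to be modular,
as a consequence of Serre's conjecture (Gouv\^ea and Yui \cite{GY}; see
also \cite{D09}). That deduction is brief. However, the proof of Serre's
conjecture in \cite{KW1,KW2} uses both of the lifting theorems quoted
below, and in addition potential modularity, the construction of lifts
and compatible systems, $2$-adic lifting theorems, and an induction on
weight and level. The induction is shortened in \cite{DP} by means of
much stronger lifting theorems. We need none of these additional tools.

The closest earlier work is Dieulefait's, and the idea of working at $3$
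is his. He treated the case $3\nmid t_3(3)$ in \cite{D04}. In
\cite[Corollary 4]{D05} he outlined the first case of
Theorem~\ref{main}, conditionally on a lifting theorem in weight
$\ell+1$. That theorem is now part of Theorem~\ref{tw} below. We observe
that Theorem~\ref{tw} also does the work at $5$, for the residual
representation as well as for its lift, and that its hypothesis on the
image follows from the non-vanishing of one trace. The trace is taken at
an element of inertia in the first case, and at $\Frob_p$ in the second.

\begin{remark}\rm
We prove no new lifting theorem. The saving over \cite{DM}, and over the
route through Serre's conjecture, lies in the steps and tools that are
dropped. The saving over Dieulefait's outline is modest: at $3$ we follow
it and make it unconditional, and what we add is a uniform treatment of
$3$ and $5$ from the same quoted theorems.
\end{remark}

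\section{Modularity of $3$-adic and $5$-adic representations}

From now on $\ell$ is $3$ or $5$. Representations of $G_\Q$ are
continuous and unramified outside a finite set of primes. We write
$D_\ell\supset I_\ell$ for decomposition and inertia groups at $\ell$,
$\omega$ for the reduction of $\epsilon$, and $\omega_2$ for a
fundamental character of level two, so that $\omega_2^{\ell+1}=\omega$
on $I_\ell$. The semisimplified reduction of $\rho$ is denoted by $\rb$.
A representation is modular if it arises from a newform of weight at
least $2$. The representations we are interested in satisfy:

\begin{assumption}\label{ass}
The representation $\rho:G_\Q\to GL_2(\Q_\ell)$ is absolutely
irreducible, has determinant $\epsilon^3$, and is crystalline at $\ell$
of Hodge-Tate weights $\{0,3\}$.
\end{assumption}

Such a $\rho$ is called \emph{ordinary} if
$$\rho|_{I_\ell}\sim\begin{pmatrix}\epsilon^3&*\\0&1\end{pmatrix}.$$

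\subsection{}

We quote two lifting theorems. The first is Theorem 4.1(2) of
\cite{KW1}. It is proved in \cite{KW2} by the Taylor-Wiles method and
incorporates results of \cite{DFG} and of Kisin \cite{Ki}. It is an
input to the proof of Serre's conjecture and does not depend on that
conjecture.

\begin{theorem}\label{tw}
Let $r:G_\Q\to GL_2(\Q_\ell)$ be a representation whose reduction is
modular, and absolutely irreducible on $G_{\Q(\zeta_\ell)}$. Suppose that
$r|_{D_\ell}$ is either
\begin{itemize}
\item[(a)] crystalline with Hodge-Tate weights $\{0,k-1\}$, where
$2\le k\le\ell+1$, or
\item[(b)] potentially semistable with Hodge-Tate weights $\{0,1\}$.
\end{itemize}
Then $r$ is modular.
\end{theorem}

The second is a special case of the main theorems of Skinner and Wiles
(\cite[Theorem A]{SW1} and \cite[Section 5]{SW2}).

\begin{theorem}\label{sw}
Let $\rho$ satisfy Assumption~\ref{ass} and be ordinary. If $\rb$ is
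either absolutely reducible or modular, then $\rho$ is modular.
\end{theorem}

Here is why their side conditions hold. Since $\omega^3\neq1$ on
$I_\ell$, exactly one of the two characters of $\rb|_{D_\ell}$ is
unramified. In particular these characters are distinct. In the
irreducible case one also wants $\rb$ to arise from an ordinary form with
the same unramified quotient. The Serre weight of $\rb$ is $2$ or $4$, so
at most $\ell+1$, and $\rb$ arises from a newform of this weight and of
level prime to $\ell$ \cite[Theorem 1.1]{Di}. That form is ordinary
because $\rb|_{D_\ell}$ is reducible \cite[Theorem 2.6]{Ed}, and there
is only one choice for the residual unramified quotient.

The next two lemmas will show that one of these theorems always applies.

\begin{lemma}\label{local}
If $\rho$ satisfies Assumption~\ref{ass} and is not ordinary, then $\rb$
is absolutely irreducible and
$\rb|_{I_\ell}\sim\omega_2^3\oplus\omega_2^{3\ell}$.
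\end{lemma}

\begin{Proof}
Suppose that $\rho|_{D_\ell}$ is reducible over $\overline\Q_\ell$. Its
constituents are crystalline, hence are unramified twists of $1$ and
$\epsilon^3$. If the second is the quotient then the extension splits,
since $H^1_f(\Q_\ell,\lambda\epsilon^{-3})=0$ for unramified $\lambda$
\cite[Corollary 3.8.4]{BK}. So in either order $\rho$ is ordinary, contrary
to hypothesis.

Thus $\rho|_{D_\ell}$ is absolutely irreducible. By Berger, Li and Zhu
\cite[Sections 1.1 and 4.1]{BLZ}, an absolutely irreducible crystalline
representation with weights $\{0,k-1\}$, $2\le k\le\ell+1$, reduces to an
unramified twist of the irreducible representation
$\operatorname{ind}(\omega_2^{k-1})$. Take $k=4$.
\end{Proof}

The following is a standard piece of Clifford theory.

\begin{lemma}\label{trace}
Let $\rb:G_\Q\to GL_2(\overline\F_\ell)$ be irreducible. Suppose there is
$g\in G_\Q$ such that $\omega(g)$ is not a square in $\F_\ell^\times$ and
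$\tr\rb(g)\ne0$. Then $\rb$ is irreducible on $H=G_{\Q(\zeta_\ell)}$.
\end{lemma}

\begin{Proof}
As $H$ is normal, $\rb|_H$ is semisimple. If it is reducible, then
$\operatorname{End}_H(\rb)$ has dimension at least $2$. The group
$G_\Q/H\cong\F_\ell^\times$ acts diagonalizably on this space by
conjugation, and fixes only the scalars. So there are $T\ne0$ and a
character $\chi\neq1$ of $G_\Q/H$ with
$$\rb(h)\,T=\chi(h)\,T\,\rb(h)\qquad(h\in G_\Q).$$
The kernel of $T$ is $G_\Q$-stable, so $T$ is invertible and
$\rb\sim\rb\otimes\chi$. Taking determinants gives $\chi^2=1$, whence
$\chi(g)=-1$. Taking traces at $g$ now gives $\tr\rb(g)=0$, a
contradiction.
\end{Proof}

\subsection{}

Both lifting theorems ask for residual modularity. We obtain it from the
theorem of Langlands and Tunnell \cite{La,Tu}, in the form given in
\cite[Chapter 5]{Wi}.

\begin{theorem}\label{lt}
Every odd, absolutely irreducible representation $G_\Q\to GL_2(\F_3)$ is
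modular.
\end{theorem}

To pass from $3$ to $5$ we use Wiles's switch \cite[Chapter 5]{Wi}, as
extended to abstract representations by Shepherd-Barron and Taylor
\cite{SBT}. We give the argument in full.

\begin{proposition}\label{res}
Let $\ell$ be $3$ or $5$. An absolutely irreducible representation
$\rb:G_\Q\to GL_2(\F_\ell)$ of determinant $\omega^3$ is modular.
\end{proposition}

\begin{Proof}
For $\ell=3$ this is Theorem~\ref{lt}. Let $\ell=5$. The module
$V=\rb\otimes\omega^{-1}$ has determinant $\omega$, so we may fix an
isomorphism $\bigwedge^2V\cong\mu_5$. Let $Y/\Q$ be the fine moduli space
of elliptic curves $E$ with an isomorphism $V\cong E[5]$ respecting the
pairings. Let $\mathcal E\to Y$ be the universal curve and $C$ the smooth
completion of $Y$.

Over $\mathbb C$, the curve $Y$ is the quotient of the upper half plane by
$\Gamma(5)$. Hence $C$ has genus $0$ and twelve cusps, at each of which
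$\mathcal E$ has reduction of type $I_5$. Let $L$ be the line bundle on
$C$ of invariant differentials of the N\'eron model of $\mathcal E$. It is
defined over $\Q$. The discriminant is a section of $L^{\otimes12}$ with
$12\cdot5$ zeros, so $\deg L=5$. Thus
$L\otimes(\Omega^1_C)^{\otimes2}$ has degree $1$, and by Riemann-Roch its
sections give an isomorphism $C\cong\mathbb P^1$ over $\Q$.

We may therefore regard $\mathcal E$ as an elliptic curve over $\Q(t)$. The
Galois group of its $3$-torsion contains the image of $\Gamma(5)$ modulo
$3$, which is $SL_2(\F_3)$. By the Weil pairing, it is all of
$GL_2(\F_3)$. Hilbert's irreducibility theorem gives a point of $Y(\Q)$
whose fibre $E$ has the same property.

Now $E[3]$ is modular by Theorem~\ref{lt}, and $G_{\Q(\zeta_3)}$ acts on it
through the absolutely irreducible group $SL_2(\F_3)$. The $3$-adic Tate
module of any elliptic curve is potentially semistable with weights
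$\{0,1\}$, so $E$ is modular by Theorem~\ref{tw}(b). Hence $V\cong E[5]$
is modular. Twisting by the Dirichlet character that lifts $\omega$ shows
that $\rb$ is modular.
\end{Proof}

\section{Proof of the main theorem}

Put $\ell=3$ in the first case of Theorem~\ref{main} and $\ell=5$ in the
second. We saw in the introduction that $\rho=\rho_{X,\ell}$ satisfies
Assumption~\ref{ass}. By Proposition~\ref{res}, $\rb$ is absolutely
reducible or modular.

We claim that \emph{if $\rho$ is not ordinary, then $\rb$ is absolutely
irreducible on $G_{\Q(\zeta_\ell)}$.} By Lemma~\ref{local}, $\rb$ is then
absolutely irreducible on $G_\Q$, so it suffices to find an element $g$ as
in Lemma~\ref{trace}.

\begin{itemize}
\item \emph{Good reduction at $3$.} Choose $g\in I_3$ such that
$\zeta=\omega_2(g)$ has order $8$. Then $\omega(g)=\zeta^4=-1$, a
non-square in $\F_3$. By Lemma~\ref{local},
$$\tr\rb(g)=\zeta^3+\zeta^9=\zeta(\zeta^2+1),$$
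which is not zero because $\zeta^2$ has order $4$.

\item \emph{Good reduction at $5$.} Take $g=\Frob_p$. Then
$\omega(g)=\pm2$ is a non-square in $\F_5$, and $\tr\rb(g)$ is the class
of $t_3(p)$, which is not zero.
\end{itemize}

This proves the claim. If $\rb$ is absolutely irreducible on
$G_{\Q(\zeta_\ell)}$, then $\rho$ is modular by Theorem~\ref{tw}(a), since
$4\le\ell+1$. If it is not, then $\rho$ is ordinary by the claim, and is
modular by Theorem~\ref{sw}.

So $\rho\sim\rho_{f,\ell}$ for a newform $f$. As $\det\rho=\epsilon^3$,
the form $f$ has weight $4$ and trivial character. This proves
Theorem~\ref{main}.\hfill$\square$

\begin{remark}\rm
The threefold enters only through Assumption~\ref{ass}. We have shown that
every $3$-adic representation satisfying that assumption is modular. The
same holds for a $5$-adic one, provided that $\tr\rb$ does not vanish
identically outside $G_{\Q(\sqrt5)}$.
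\end{remark}

\begin{remark}\rm
The residually irreducible half of Theorem~\ref{sw} is used only when
$\ell=3$ and $\rb$ is induced from $\Q(\sqrt{-3})$.
\end{remark}

\section{A known example}

Nothing in this section is needed for the proof. Among the examples
examined in \cite[Section 4]{DM}, only those of level $9$ fall outside the
criterion. They also explain why we retain the auxiliary prime $p$.

The newform in question is
$$f=\eta(3z)^8=q-8q^4+20q^7-70q^{13}+\cdots,$$
which has complex multiplication by $\Q(\sqrt{-3})$. If
$p\equiv2\pmod3$ then $a_p=0$. If $p\equiv1\pmod3$, write
$4p=s^2+3t^2$ and $\pi=(s+t\sqrt{-3})/2$. Then
$a_p=\pm(\pi^3+\overline\pi^3)$, so
$$4a_p=\pm s(s^2-9t^2)\equiv\pm s(s^2+t^2)\pmod5.$$
If $5\nmid a_p$, then modulo $5$ we have $s\not\equiv0$, and $t^2$ is $0$
or $s^2$. So $4p$ is $s^2$ or $4s^2$, and $p$ is a square modulo $5$. It
follows that $5\mid a_p$ for every prime $p\ne3$ with
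$p\equiv\pm2\pmod5$.

Since $a_5=0$, the representation $\rb_{f,5}$ is absolutely irreducible, of
Serre weight $4$, with inertia at $5$ acting by characters of level two. By
the computation above it is isomorphic to its twist by $\omega^2$, and so
is induced from $\Q(\sqrt5)$. Neither of our lifting theorems applies to
$\rho_{f,5}$.

In \cite[Corollary 3]{D05} the auxiliary prime is removed by means of a
lemma asserting that no such residual representation exists. The example
shows that this lemma fails in characteristic $5$ and weight $4$. The
statement of that corollary is nevertheless true, by \cite{GY}.

\end{document}
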